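\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\be}{\mathbf e}

\begin{document}

\title{On the Exact Asymptotic Size and the Limit Shape\\
of the Smallest Graphs with Perfect State Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the least number of edges of a simple graph with perfect state
transfer over a distance at least $D$ is $D^3/12+O(D^{3-\delta})$ for some
$\delta>0$. This answers a question of Godsil with the exact leading constant.
For bipartite graphs and distance exactly $D$ the constant is $1/12$ for even
$D$ and $1/6$ for odd $D$. The graphs of even distance are related to the 5-term
recurrence relation of the 2-variable Krawtchouk polynomials, with the trinomial
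multiplicities treated as unknowns. We also prove that in all asymptotically
extremal graphs the edges are spread between sender and receiver according to
one law, with density $6\alpha(1-\alpha)$.
\end{abstract}

\section{Introduction}\label{sec1}

The question studied here was raised in 2008, in the closing lines of a paper of
Godsil \cite{G1}. A few years earlier Christandl et al.\ \cite{C1,C2} had found
that a quantum state can cross a hypercube without loss, the reason being the
recurrence relation of the Krawtchouk polynomials. A hypercube is a very large
graph for its diameter, and Godsil asked for an estimate of the number of edges
that is really needed.

Let $A$ be the adjacency matrix of a finite simple graph with $m$ edges. There
is \emph{perfect state transfer} between two distinct vertices $u$, $v$ at time
$t>0$ if
\begin{gather}\label{pst}
\exp(\mathrm{i}tA)\,\be_u=\omega\,\be_v,\qquad |\omega|=1.
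\end{gather}
We write $m(D)$ for the least number of edges of a graph in which \eqref{pst}
holds for two vertices at distance at least $D$. We write $m_{\rm b}(D)$ for the
least number when the graph is bipartite and the distance is exactly $D$.

For even $D$ a Cartesian power of the path $P_3$ gives
$m(D)\le D\,3^{D/2-1}$ \cite{C2}. Kay \cite{K} found rules for compressing such
graphs, but his families remain exponentially large, as do all published ones
that we know. In the other direction Coutinho \cite{Co} proved a cubic lower
bound, which appears as $D^3\le 80m$ in the survey of Coutinho and Guo
\cite{CG}. The first two open problems of that survey ask for a lower bound with
a larger exponent and for a family of polynomial size. Polynomial families are
known for weaker properties: see the cubic family of Stevanovi\'c described in
\cite{CG}, and the recent work of Osborne and Houck \cite{OH} on peak state
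transfer.

Our aim is to find the leading term of $m(D)$, and to describe the graphs that
attain it. Our construction has two points of contact with the paper of Gr\"unbaum and Rahman \cite{GR}
on the 2-variable Krawtchouk polynomials of Griffiths \cite{Gr} and of Hoare and
Rahman \cite{HR}. The first is their 5-term recurrence relation. Give its four
parameters the values $(-1,-1,T,4-T)$ and let $T\to\infty$. With
$\ell_0=N-\ell_1-\ell_2$, the difference operator becomes
\begin{gather}\label{five}
\ell_0\,(P_{\ell_1+1,\ell_2}+P_{\ell_1,\ell_2+1})+2\ell_1P_{\ell_1-1,\ell_2}
+2\ell_2P_{\ell_1,\ell_2-1}-2NP_{\ell_1,\ell_2},
\end{gather}
which describes the $N$-th power of $P_3$. One direction of the triangular
lattice records the distance from $u$. The other, as we shall see, records a
power of $2$, and each power occurs with a trinomial multiplicity.

The second is a resemblance of method. They leave the parameters undetermined, extract
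necessary conditions from the simplest orthogonality relations, and then prove
that these conditions suffice. Our treatment of the multiplicities is similar. One quadratic
relation per distance is forced on them, and for a large class of solutions we
show that nothing else is required. The trinomial coefficients can then be
traded for numbers so small that almost no edge is wasted.

Here are the results. Suppose that \eqref{pst} holds at distance $D$, and write
the earliest transfer time as $\pi/g$. In Section~\ref{sec2} we show that $g^2$
is an even integer, that $g\ge2$ if the graph is bipartite and $D$ is odd, and
that
\begin{gather}\label{low}
m\ge \frac{g^2}{24}\,D(D+1)(D+2).
\end{gather}
In Sections~\ref{sec3} and~\ref{sec4} we prove the first main result: there is
an absolute constant $\delta>0$ such that, as $D\to\infty$,
\begin{gather}\label{main}
m(D)=\frac{D^3}{12}+O\big(D^{3-\delta}\big),\qquad
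m_{\rm b}(D)=
\begin{cases}
D^3/12+O(D^{3-\delta}), & D\text{ even},\\
D^3/6+O(D^{3-\delta}), & D\text{ odd}.
\end{cases}
\end{gather}
Moreover, for even $D$ the bound \eqref{low} is attained within a factor
$1+O(D^{-\delta})$ for every positive even value of $g^2$, that is, for every
possible earliest transfer time.

The second main result, proved in Section~\ref{sec5}, says that the Krawtchouk
profile is forced. Take any sequence of graphs satisfying \eqref{pst} at
distance $D\to\infty$, with $m=(1+o(1))g^2D^3/24$. Let $m[r]$ be the number of
edges with both ends within distance $r$ of $u$. Then
\begin{gather}\label{shape}
\frac{m[\lfloor \alpha D\rfloor]}{m}\longrightarrow 3\alpha^2-2\alpha^3,
\qquad 0<\alpha<1.
\end{gather}
By \eqref{low} and \eqref{main}, this applies to all graphs attaining $m(D)$ or
$m_{\rm b}(D)$.

Several ingredients belong to others. The bound \eqref{low} is Coutinho's trace
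argument \cite{Co} with an exact count, combined with Godsil's use of algebraic
conjugates \cite{G2}. The inequality $g\ge\sqrt2$ is due to Coutinho, Juliano
and Spier \cite{CJS}, and Kay \cite{K} obtained the parity restrictions when $u$
has exactly $D+1$ eigenvalues in its support. The use of vectors that are not
constant on the distance layers appears in \cite{K}, and is proposed in
\cite{CG} as a route to small graphs. Miki, Tsujimoto, Vinet and Zhedanov
\cite{MTVZ} applied the 2-variable polynomials to state transfer on weighted
lattices. An extremal property of the Krawtchouk chain among weighted paths was
found by Yung \cite{Y}.

We shall need two standard facts. First, any $n$ real numbers at mutual
distances at least $g$ satisfy
\begin{gather}\label{space}
\sum_i\lambda_i^2\ge\frac1n\sum_{i<j}(\lambda_i-\lambda_j)^2
\ge\frac{g^2(n^3-n)}{12}.
\end{gather}
Second, if a matrix with entries in $[0,1]$ has integer row and column sums,
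then some $0$--$1$ matrix has the same sums \cite{HK}. Apply this to the matrix
$(d(w)d'(w')/e)$. It follows that two lists of nonnegative integers $d(w)$,
$d'(w')$, each with sum $e>0$, are the degrees of a simple bipartite graph
provided that
\begin{gather}\label{deg}
d(w)\,d'(w')\le e\qquad\text{for all }w,\ w'.
\end{gather}

\section{Necessary conditions on the spectrum and proof of (\ref{low})}
\label{sec2}

Let $A=\sum\lambda E_\lambda$ be the spectral decomposition and let
$S=\{\lambda: E_\lambda\be_u\ne0\}$. Since the $E_\lambda$ are real,
\eqref{pst} gives signs $\varepsilon_\lambda$ with
\begin{gather*}
E_\lambda\be_v=\varepsilon_\lambda E_\lambda\be_u,\qquad
\exp(\mathrm it\lambda)=\omega\varepsilon_\lambda,\qquad \lambda\in S,
\end{gather*}
and $E_\lambda\be_v=0$ for $\lambda\notin S$. The signs are not all equal,
because $u\neq v$. The differences of elements of $S$ lie in $(\pi/t)\Z$, so
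they generate a group $g\Z$ with $g>0$. The integer $tg/\pi$ is odd, or else all
the signs would agree. Hence
\begin{gather}\label{sign}
\varepsilon_\lambda\varepsilon_\mu=(-1)^{(\lambda-\mu)/g},
\end{gather}
and the earliest transfer time is $\pi/g$.

The number $g$ is an algebraic integer. An automorphism $\varphi$ of the
splitting field of $A$ takes $E_\lambda$ to $E_{\varphi(\lambda)}$. So it
permutes $S$ and preserves the signs, and $\varphi(g)=\pm g$. Thus $g^2\in\Z$,
and the mean $\bar\lambda$ of $S$ is rational.

We claim that $S\subset a+g\Z$ for some integer $a$. Each $\lambda-\bar\lambda$
is a rational multiple of $g$. If $g$ is rational, then $S\subset\Z$ and any
$a\in S$ will do. Otherwise some $\varphi$ takes $g$ to $-g$, hence $\lambda$ to
$2\bar\lambda-\lambda$, and so
\begin{gather}\label{conj}
\varepsilon_{2\bar\lambda-\lambda}=\varepsilon_\lambda .
\end{gather}
By \eqref{sign}, $\lambda-\bar\lambda\in g\Z$. Then $\bar\lambda$ is a rational
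algebraic integer, and we take $a=\bar\lambda$.

For $j=0,1$ let $F_j(z)$ be the product of $(z-a)^2-r^2g^2$ over the integers
$r\equiv j\pmod 2$ with $a+rg\in S$. By \eqref{sign}, one of the matrices
$F_0(A)$, $F_1(A)$ annihilates $\be_u+\be_v$ and the other annihilates
$\be_u-\be_v$. Modulo $2$ these are the same nonzero vector, so $F_0$ and $F_1$
are not coprime modulo $2$. If $g^2$ were odd, $F_j$ would reduce to a power of
$z-a-j$, and they would be coprime. Therefore $g^2$ is even.

In a bipartite graph, changing signs on one colour class shows that $S=-S$ and
$\varepsilon_{-\lambda}=(-1)^D\varepsilon_\lambda$. For odd $D$ this contradicts
\eqref{conj}. In that case $g$ is rational, hence an even integer.

Finally, the vectors $\be_u,A\be_u,\dots,A^D\be_u$ are independent, so
$|S|\ge D+1$. Since $2m=\operatorname{tr}A^2\ge\sum_{\lambda\in S}\lambda^2$,
the bound \eqref{low} follows from \eqref{space}. This also gives the lower
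bounds in \eqref{main}.

\section{Reduction of the recurrence (\ref{five})}\label{sec3}

Let $D=2N$ and put
$P_{\ell_1,\ell_2}=2^{(\ell_1+\ell_2)/2}\xi_0^{\ell_0}\xi_1^{\ell_1}\xi_2^{\ell_2}$.
Then \eqref{five} equals $(\sqrt2\,\cL-2N)P_{\ell_1,\ell_2}$, where
\begin{gather*}
\cL=(\xi_1+\xi_2)\frac{\p}{\p\xi_0}
+\xi_0\Big(\frac{\p}{\p\xi_1}+\frac{\p}{\p\xi_2}\Big).
\end{gather*}
As $\cL$ is a derivation, everything is decided in degree one. The forms
$\xi_1-\xi_2$ and $\xi_1+\xi_2\pm\sqrt2\,\xi_0$ have eigenvalues $0$ and
$\pm\sqrt2$. So $\exp(\mathrm i\pi\cL/\sqrt2)$ takes $\xi_1$ to $-\xi_2$, and
$\xi_1^N$ to $(-\xi_2)^N$. Likewise the identity
\begin{gather}\label{gen}
\sqrt2\,\cL\Phi=(1-z^2)\frac{\p\Phi}{\p z}+Dz\,\Phi,\qquad
\Phi=\big(\xi_1+\sqrt2\,z\xi_0+z^2\xi_2\big)^N,
\end{gather}
follows from the case $N=1$. Let $Z_k$ be the coefficient of $z^k$ in $\Phi$,
divided by $\sqrt2$ when $k$ is odd:
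\begin{gather}\label{Zk}
Z_k=\sum_{\ell_0+2\ell_2=k}\binom{N}{\ell_1,\ell_2}\,2^{\lfloor\ell_0/2\rfloor}\,
\xi_0^{\ell_0}\xi_1^{\ell_1}\xi_2^{\ell_2}.
\end{gather}
Then \eqref{gen} reads
\begin{gather}\label{three}
\cL Z_k=b_kZ_{k-1}+c_{k+1}Z_{k+1},\qquad b_k=c_{D+1-k},\qquad Z_{-1}=Z_{D+1}=0,
\end{gather}
with $c_k=k$ for odd $k$ and $c_k=k/2$ for even $k$.

For odd $D$ we use the 1-variable analogue
$\cL=\xi_2\,\p/\p\xi_1+\xi_1\,\p/\p\xi_2$, with
$Z_k=\binom Dk\xi_1^{D-k}\xi_2^k$. Now \eqref{three} holds with $c_k=k$ for all
$k$, and $\exp(\mathrm i\pi\cL/2)Z_0=\mathrm i^DZ_D$.

In both cases put
\begin{gather*}
J_k=\sqrt{b_kc_k},\qquad \nu_k=\frac{b_1\cdots b_k}{c_1\cdots c_k}.
\end{gather*}
Thus $\nu_k=\binom Dk$, except that $\nu_k=\frac12\binom Dk$ when $D$ is even
and $k$ is odd. The $\nu_k$ are integers and $\nu_{D-k}=\nu_k$. Also
$|J_k-J_{k-1}|\le\sqrt D$, and
\begin{gather}\label{sumJ}
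\sum_{k=1}^DJ_k^2=
\begin{cases}
D(D+1)(D+2)/12,& D\text{ even},\\
D(D+1)(D+2)/6,& D\text{ odd}.
\end{cases}
\end{gather}

We look for a graph with layers $V_0=\{u\},V_1,\dots,V_D=\{v\}$, with edges only
between consecutive layers. On each $V_k$ we want a positive vector $x^{(k)}$,
where $x^{(0)}=\be_u$ and $x^{(D)}=\be_v$. For a given $k$ write $x=x^{(k-1)}$,
$y=x^{(k)}$, $b=b_k$, $c=c_k$. The $0$--$1$ matrix $B$ that joins $V_{k-1}$ to
$V_k$, which we call the $k$-th link, is to satisfy
\begin{gather}\label{link}
By=bx,\qquad B^{T}x=cy.
\end{gather}
Suppose that \eqref{link} holds for all $k$. Then the map $Z_k\mapsto x^{(k)}$
intertwines $\cL$ and $A$, by \eqref{three}, and so \eqref{pst} holds. Every
vertex of $V_k$, $k\ge1$, has a neighbour in $V_{k-1}$, so $u$ and $v$ are at
distance $D$. The graph is bipartite.

Evaluating $x^TBy$ in two ways gives the necessary condition
\begin{gather}\label{norm}
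b\,|x|^2=c\,|y|^2,\qquad\text{that is,}\qquad \big|x^{(k)}\big|^2=\nu_k .
\end{gather}
The power of $P_3$ meets it with the values and multiplicities shown in
\eqref{Zk}. We now leave the multiplicities free, assume \eqref{norm}, and give
conditions under which \eqref{link} can be solved.

Suppose that $x$ takes the value $x_i$ on a \emph{cell} of $n_i$ vertices,
$0\le i\le L$, and that $y$ takes the value $y_j$ on a cell of $n'_j$ vertices,
$0\le j\le L'$. Suppose that $x_L=y_{L'}=1$, and that all ratios $x_{i-1}/x_i$
and $y_{j-1}/y_j$ are integers in $[2,R]$. The numbers $e_{ij}$ of edges between
cells have to satisfy
\begin{gather}\label{cell}
\sum_je_{ij}y_j=b\,n_ix_i,\qquad \sum_ie_{ij}x_i=c\,n'_jy_j.
\end{gather}
Take nondecreasing maps $\sigma\colon\{0,\dots,L\}\to\{0,\dots,L'\}$ and
$\tau\colon\{0,\dots,L'\}\to\{0,\dots,L\}$, with $\sigma(i)\le\max(0,i-1)$ and
$\tau(j)\le\max(0,j-1)$. Edges will be allowed only in the band
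\begin{gather*}
\cB=\{(i,j):\ j\ge\sigma(i),\ i\ge\tau(j)\},
\end{gather*}
which contains all pairs $(i,\sigma(i))$ and $(\tau(j),j)$. Take also numbers
$e^0_{ij}\ge4R^2n_i$ on $\cB$, and $e^0_{ij}=0$ elsewhere. These form a reserve
that will absorb rounding errors. With $\mu_i=n_ix_i^2/|x|^2$ and
$\mu'_j=n'_jy_j^2/|y|^2$, our conditions are:
\begin{gather}
\text{(a)}\quad x_p\mid y_q\ \text{ if } p<L,\ q<\sigma(p+1);\qquad
y_q\mid x_p\ \text{ if } q<L',\ p<\tau(q+1);\nonumber\\
\text{(b)}\quad \sum_{j\ge1,\ \tau(j)=i}\mu'_j\le\tfrac12\mu_i,\qquad
\sum_{i\ge1,\ \sigma(i)=j}\mu_i\le\tfrac12\mu'_j;\label{cond}\\
\text{(c)}\quad \sum_je^0_{ij}y_j\le\tfrac12b\,n_ix_i,\qquad
\sum_ie^0_{ij}x_i\le\tfrac12c\,n'_jy_j.\nonumber
\end{gather}

\medskip\noindent\textbf{A real solution of (\ref{cell}).}
By \eqref{norm}, the equations \eqref{cell} say that the matrix
$\big(e_{ij}x_iy_j/(b|x|^2)\big)$ has row sums $\mu_i$ and column sums $\mu'_j$.
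Start from $e^0$. For $l=\max(L,L'),\dots,1$ in turn, make up the deficit of row
$l$ at the position $(l,\sigma(l))$, and that of column $l$ at $(\tau(l),l)$,
whenever these lines exist. Each operation affects only one other line, and that
line has a smaller index. By (b) and (c), no line exceeds its prescribed sum
before it is treated. At the end row $0$ and column $0$ have the same
nonnegative deficit, since $\sum\mu_i=\sum\mu'_j$, and we put it at $(0,0)$. We
obtain a solution $e\ge e^0$ supported on $\cB$. Away from $(0,0)$ the only
additions to $e^0$ are, at distinct positions, at most
\begin{gather}\label{add}
\frac{b\,n_ix_i}{y_{\sigma(i)}}\ \text{ at }(i,\sigma(i)),\qquad
\frac{c\,n'_jy_j}{x_{\tau(j)}}\ \text{ at }(\tau(j),j),\qquad i,j\ge1.
\end{gather}

\medskip\noindent\textbf{An integer solution.}
We use the familiar device of rounding partial sums. Put
\begin{gather*}
G(p,q)=\sum_{i\le p}\sum_{j\le q}e_{ij}x_iy_j,\qquad G(-1,q)=G(p,-1)=0 .
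\end{gather*}
Round each $G(p,q)$ down to a multiple of $x_py_q$, and redefine
\begin{gather*}
e_{ij}=\frac{G(i,j)-G(i-1,j)-G(i,j-1)+G(i-1,j-1)}{x_iy_j}.
\end{gather*}
The new $e_{ij}$ are integers, and each has changed by at most $2R^2$.

If $p=L$, or if $q<\sigma(p+1)$, then the original $G(p,q)$ equals
$c\sum_{j\le q}n'_jy_j^2$. This is already a multiple of $x_py_q$, because
$x_L=1$ or by (a). The same holds symmetrically if $q=L'$ or $p<\tau(q+1)$. In
particular \eqref{cell} is preserved. In all other cases $q\ge\sigma(p+1)$ and
$p\ge\tau(q+1)$, so the four entries that depend on $G(p,q)$ lie in $\cB$. Hence
the new solution still vanishes outside $\cB$, and on $\cB$ it satisfies
$e_{ij}\ge e^0_{ij}/2$.

\medskip\noindent\textbf{From cells to vertices.}
Fix $i$. Row $i$ of $\cB$ is an interval $\sigma(i)\le j\le q$, where $q=L'$ or
$i<\tau(q+1)$. In either case $y_q\mid x_i$. For $j$ in this interval, split the
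integer $\sum_{l\le j}e_{il}y_l/y_j$ into $n_i$ integers $s_j(w)$, one for each
vertex $w$ of the cell, as equally as possible. For $j=q$ they are all equal to
$bx_i/y_q$. Put
\begin{gather*}
d_{\sigma(i)}(w)=s_{\sigma(i)}(w),\qquad
d_j(w)=s_j(w)-\frac{y_{j-1}}{y_j}\,s_{j-1}(w)\quad(\sigma(i)<j\le q).
\end{gather*}
Then
\begin{gather}\label{share}
\sum_wd_j(w)=e_{ij},\qquad \sum_jd_j(w)y_j=bx_i,\qquad
\Big|d_j(w)-\frac{e_{ij}}{n_i}\Big|\le2R .
\end{gather}
Since $e_{ij}\ge2Rn_i$, we have $0\le d_j(w)\le2e_{ij}/n_i$.

For the vertices $w'$ of the $j$-th cell of $y$ we likewise need integers
$d'_i(w')\ge0$ with $\sum_{w'}d'_i(w')=e_{ij}$ and $\sum_id'_i(w')x_i=cy_j$. If
\eqref{deg} holds for each pair of cells in $\cB$, then the resulting bipartite
graphs together give a solution of \eqref{link}. This is so in each of the
following two situations.

\smallskip
(I) \emph{On $\cB$ we have $x_i\mid y_j$ and $2cy_j/x_i\le n_i$.} Give each of
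the $e_{ij}$ edge ends the weight $x_i$. Hand them out in order of decreasing
weight, filling the vertices of the $j$-th cell one after another up to total
weight $cy_j$. The room left at a vertex is always a multiple of the current
weight, so every vertex is filled exactly. Then $d'_i(w')\le cy_j/x_i\le n_i/2$,
and \eqref{deg} holds.

\smallskip
(II) \emph{On $\cB$ we have $e^0_{ij}\ge4R^2\max(n_i,n'_j)$, and the integer
solution satisfies}
\begin{gather}\label{dens}
\frac{e_{ij}}{n_in'_j}+\frac{6R}{\min(n_i,n'_j)}\le1 .
\end{gather}
Now the construction \eqref{share} applies on both sides. Since
$4R^2/e_{ij}\le2R/n_i$, condition \eqref{dens} gives
$(e_{ij}/n_i+2R)(e_{ij}/n'_j+2R)\le e_{ij}$, and \eqref{deg} holds again.

\section{Final summations and proof of (\ref{main})}\label{sec4}

Throughout this section $D$ is large, and
\begin{gather*}
k_1=\lfloor D^{2/5}\rfloor,\qquad \Lambda=D^{1/40},\qquad
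\gamma=\lceil\log_2\Lambda\rceil,\qquad M=\lceil D^{\delta}\rceil .
\end{gather*}
Constants in $O(\cdot)$ are absolute. We write $X\lesssim Y$ if
$X\le M^{\kappa}Y$ for an absolute constant $\kappa$, independent of $\delta$,
and $X\approx Y$ if $X\lesssim Y\lesssim X$. Only finitely many exponents
$\kappa$ occur. We fix $\delta>0$ so small that each of these powers $M^\kappa$,
and also $M^3$, is at most $\Lambda^{1/2}$. Thus $X\lesssim Y/\Lambda$ implies
$X=o(Y)$.

\medskip\noindent\textbf{The vectors.}
Let $x^{(1)}$ consist of $\nu_1$ ones, so that the first link is a star. We
define $x^{(k)}$ for $2\le k\le D/2$, and let $x^{(D-k)}$ be a copy of
$x^{(k)}$. Since $b_k=c_{D+1-k}$, it is enough to construct the links with
$2\le k\le(D+1)/2$ and to reflect them.

The values of $x^{(k)}$ will be $x_0=r2^{L-1}$ and $x_i=2^{L-i}$ for
$1\le i\le L$, where $r\geq 16$ is an integer. Suppose that numbers $w_i$ with
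$r^2\le w_i\le W$ are given. For $i=L,\dots,1$ choose an integer
$n_i\in[w_i,2w_i]$ such that $x_{i-1}^2$ divides $\nu_k-\sum_{l\ge i}n_lx_l^2$.
This is possible because it is a congruence for $n_i$ modulo $4$ or $r^2$. Then
\eqref{norm} determines an integer $n_0$, and
\begin{gather}\label{head}
H-3W/r^2\le n_0\le H,\qquad H=\nu_k/x_0^2 .
\end{gather}
Note that $D^2/5\le\nu_k\le\min(D^k,2^D)$. So both choices below give $L\ge1$
and $L=O(\min(k\log D,D))$.

For $2\le k\le k_1$ take $r=16$ and
\begin{gather*}
w_i=W=h_k,\qquad h_k=D\max\big(1,\ 2^{16(k-1)}/k!\big),
\end{gather*}
and let $x_0$ be the largest power of $2$ with $x_0^2\le\nu_k/h_k$. Then
$D\le h_k=O(D)$, $h_1=h_{k_1}=D$, and
\begin{gather}\label{kind1}
h_k/2\le n_i\le4h_k\quad(0\le i\le L),\qquad kh_k\ge2^{16}h_{k-1}.
\end{gather}
For the last inequality, observe that $2^{16(k-2)}<(k-1)!$ forces $k>2^{16}$.
The bounds on $n_i$ also hold for $k=1$.

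For $k_1<k\le D/2$ take $W=D$ and
\begin{gather}\label{wi}
w_i=\max\big(\Lambda^2,\ 2^{k_1-k}D,\ 2^{-i}D\big).
\end{gather}
Let $x_0$ be the largest number of the form $r2^{L-1}$, $M\le r<2M$, with
$x_0^2\le\nu_k/(J_k+D/M)$. Consecutive numbers of this form have ratio at most
$1+1/M$, so \eqref{head} gives
\begin{gather}\label{kind2}
J_k+D/M-3D/M^2\le n_0\le H\le J_k+4D/M .
\end{gather}

Now fix a link $k$ and write $J=J_k$, $H=|x|^2/x_0^2$, $H'=|y|^2/y_0^2$. From
here on $w_i$ means $D$ if $k\le k_1$, and is given by \eqref{wi} for all
$i\ge0$ if $k>k_1$. In both cases $w_{i+1}\le w_i\le2w_{i+1}$ and
$\mu_0,\mu'_0\ge2/3$. Also $H\approx H'\approx D$, and
\begin{gather}\label{sizes}
n_i\approx w_i,\quad n'_j\approx w_j,\quad x_i\approx2^{-i}x_0,\quad
y_j\approx2^{-j}y_0,\quad
\frac{bx_0}{y_0}=J\sqrt{\frac{H'}{H}},\quad
\frac{cy_0}{x_0}=J\sqrt{\frac{H}{H'}},
\end{gather}
the last two by \eqref{norm}. Our maps will always satisfy
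\begin{gather}\label{gap}
\sigma(i)\le\max(0,i-\gamma),\qquad \tau(j)\le\max(0,j-\gamma).
\end{gather}
This already implies \eqref{cond}(b). Indeed, for $i\ge1$ the first sum there is
at most $\sum_{j\ge i+\gamma}\mu'_j\lesssim\Lambda^{-2}\mu_i$. For $i=0$ it is
at most $1/3\le\mu_0/2$. The second sum is treated in the same way.

\medskip\noindent\textbf{The links with $2\le k\le k_1$.}
Here $R=16$, all values are powers of $2$, and the comparisons in \eqref{sizes}
hold up to absolute constants. So $y_0/x_0$ has the order of
$\sqrt{D/k}\ge D^{3/10}$, and in particular $L'>L$. Put
\begin{gather*}
\sigma(i)=\max(0,i-\gamma),\qquad \tau(j)=\min\{i:x_i\le y_j\},\qquad
e^0_{ij}=2^{10}n_i\ \text{ on }\cB .
\end{gather*}
If $\tau(j)=i\ge1$ then $x_{i-1}>y_j$, so $2^{j-i}$ is at least a constant times
$D^{3/10}$. This gives \eqref{gap}.

If $q<\sigma(p+1)$ then $q\le p$, and so $x_p\le y_q$. If $p<\tau(q+1)$ then
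$q\ge1$ by \eqref{gap}, and $x_p\ge2y_{q+1}=y_q$. This proves (a).

On $\cB$ we have $j\ge i-\gamma$, and therefore
\begin{gather}\label{ratio}
y_j/x_i=O\big(\Lambda\sqrt{D/k}\,\big),\qquad
cy_j/x_i=O\big(\Lambda D^{7/10}\big).
\end{gather}
The first sum in (c) is thus $O(\Lambda\sqrt D\,n_ix_i)$, whereas $b\ge D/4$. By
\eqref{kind1}, the second is at most
\begin{gather*}
2^{10}\cdot4h_{k-1}\cdot2y_j\le kh_ky_j/8\le c\,n'_jy_j/2 .
\end{gather*}
So (c) holds. By \eqref{ratio} and the definition of $\tau$ we are in situation
(I), and the link exists.

\medskip\noindent\textbf{The links with $k_1<k\le(D+1)/2$.}
Here $R=2M$. We have $J^2\ge D^{7/5}/8$ and $1/2\le b/c\le2D^{3/5}$, so
$4^{|L-L'|}\lesssim D^{3/5}$. By \eqref{kind2}, and by \eqref{kind1} when
$k-1=k_1$,
\begin{gather}\label{big}
n_0,\ n'_0\ge J+D/(2M).
\end{gather}
Put $\rho=|L-L'|+\gamma$. Let $\sigma(i)$ be the largest $j$ such that
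\begin{gather}\label{sig}
0\le j\le i-\rho\qquad\text{and}\qquad 2^{i-j}w_j\ge\Lambda J,
\end{gather}
and let $\sigma(i)=0$ if there is no such $j$. Define $\tau$ by the same rule,
and put $e^0_{ij}=4R^2\max(n_i,n'_j)$ on $\cB$. These maps are nondecreasing,
have the required ranges, and satisfy \eqref{gap}. All the estimates below are
symmetric in $x$ and $y$, so we write only one of each pair.

If $q<\sigma(p+1)$ then $p\ge q+\rho$. Hence $x_p=2^{L-p}$ divides $2^{L'-q-1}$,
which divides $y_q$. This proves (a).

For (c) we first show that
\begin{gather}\label{key}
2^{i-\sigma(i)}w_{\sigma(i)}\lesssim Jw_i/\Lambda .
\end{gather}
The index $\sigma(i)+1$ violates one of the conditions \eqref{sig}. If it
violates the first, then $i-\sigma(i)\le\rho$. The left side of \eqref{key} is
then at most $4^\rho w_i\lesssim\Lambda^2D^{3/5}w_i$, while
$J/\Lambda\gtrsim\Lambda^3D^{3/5}$. If it violates the second, the left side is
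less than $4\Lambda J\le4Jw_i/\Lambda$. This proves \eqref{key}. Together with
\eqref{sizes} it gives
\begin{gather*}
\sum_je^0_{ij}y_j\lesssim w_{\sigma(i)}2^{-\sigma(i)}y_0
\lesssim Jw_i2^{-i}y_0/\Lambda\lesssim b\,n_ix_i/\Lambda,
\end{gather*}
and (c) follows. The estimate \eqref{key} also shows that $|i-j|\le\log_2D$ on
$\cB$.

It remains to check \eqref{dens}. Every cell has at least $\Lambda^2$ vertices.
So the reserve, the rounding and the second term of \eqref{dens} each contribute
$o(1)$ to its left side. An addition \eqref{add} at $(i,j)$, $j=\sigma(i)$,
contributes at most $bx_i/(n'_jy_j)$. If $j\ge1$, this is
$\lesssim J/(2^{i-j}w_j)\le1/\Lambda$. If $j=0$, then \eqref{sizes},
\eqref{big} and $n'_0\ge2H'/3$ show that it is at most
\begin{gather*}
\frac1{16}\cdot\frac{bx_0}{n'_0y_0}\le\frac3{32}\cdot\frac{J}{\sqrt{HH'}}
\le\frac3{32}.
\end{gather*}
Thus \eqref{dens} holds away from $(0,0)$. At $(0,0)$, multiplying the two
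inequalities $e_{00}y_0\le bn_0x_0$ and $e_{00}x_0\le cn'_0y_0$ gives
\begin{gather}\label{e00}
e_{00}\le J\sqrt{n_0n'_0}.
\end{gather}
By \eqref{big} we get $e_{00}/(n_0n'_0)\le1-1/(2M+1)$, while the second term of
\eqref{dens} is at most $24M^2/D$. So we are in situation (II), and the link
exists.

\medskip\noindent\textbf{The number of edges.}
A layer with $k\le k_1+\log_2D+1$ has $O(D^{7/5}\log D)$ vertices. If
$k\le k_1$, each of them has $O(\Lambda D^{7/10})$ neighbours in the preceding
layer, by \eqref{ratio}. So the links with $k\le k_1$ have $O(D^{13/5})$ edges
in all. The links with $k_1<k\le k_1+\log_2D+1$ would have only
$O(D^{14/5}\log^3D)$ edges in all even if they were complete.

For the remaining links both layers are built from
$w_i=\max(\Lambda^2,2^{-i}D)$, and both $H$ and $H'$ lie between $J+D/(2M)$ and
$J+5D/M$. By \eqref{e00},
\begin{gather*}
e_{00}\le J^2+O(D^2/M).
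\end{gather*}
The reserve and the rounding account for
$\lesssim\log D\sum_{i\le\max(L,L')}w_i\lesssim\Lambda^2D\log D$ edges.

Next consider the additions \eqref{add}. We have $bx_0/y_0=O(D)$. For $i\ge1$ we
also have $x_i/x_0\le(2/M)\,y_{\sigma(i)}/y_0$: this follows from $r\ge M$ when
$\sigma(i)=0$, and from \eqref{gap} otherwise. So the addition at
$(i,\sigma(i))$ is $O(Dn_i/M)$, and those with $1\le i\le2\log_2D$ sum to
$O(D^2/M)$. For larger $i$ we have $\sigma(i)\ge\log_2D$, so both cells have at
most $2\Lambda^2$ vertices. These pairs of cells carry $O(\Lambda^4D)$ edges in
all. The additions at $(\tau(j),j)$ obey the same bounds.

Hence each of the remaining links has at most $J_k^2+O(D^2/M)$ edges, and the
whole graph has at most
\begin{gather*}
\sum_{k=1}^DJ_k^2+O\big(D^{3-\delta}\big)
\end{gather*}
edges. By \eqref{sumJ} this is the upper bound for $m_{\rm b}(D)$. The bound for
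$m(D)$ follows by using the even one of the distances $D$, $D+1$. The proof of
\eqref{main} is complete.

For the other transfer times, let $D$ be even and replace each vertex of the odd
layers by $s$ vertices with the same neighbours. (For $s=2$ this is the doubling
lift of \cite{K}.) The number of edges is multiplied by $s$. After rescaling the
odd $x^{(k)}$, the action of $A$ on the span of the $x^{(k)}$ is multiplied by
$\sqrt s$. Before the change, its $D+1$ distinct eigenvalues lay in
$\sqrt2\,\{-N,\dots,N\}$ and so filled that set. Hence $g^2=2s$ after the
change, and \eqref{low} is attained within a factor $1+O(D^{-\delta})$.

\section{Proof of the limit law (\ref{shape})}\label{sec5}

We return to the notation of Section~\ref{sec2} and assume that
$m=(1+o(1))g^2D^3/24$. Matrix norms are Frobenius norms, so that $\|A\|^2=2m$.
Let $\mathcal W$ be the span of the vectors $E_\lambda\be_u$. It has dimension
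$|S|\ge D+1$. From \eqref{space} we draw three conclusions:
\begin{enumerate}
\item[(i)] $|S|=D+o(D)$;
\item[(ii)] the restriction of $A$ to $\mathcal W^\perp$ has squared norm $o(m)$;
\item[(iii)] $\|A\Pi\|^2=o(m)$ for orthogonal projections $\Pi$ of rank $o(D)$.
\end{enumerate}
For (iii), note that if $\Pi$ has rank $l$, then $\|A\Pi\|^2$ is at most the sum
of the $l$ largest eigenvalues of $A^2$. The other eigenvalues include the
squares of at least $D+1-l$ elements of $S$, and these add up to $2m-o(m)$.

Let $q_0=\be_u,q_1,\dots,q_D$ be obtained by orthonormalizing the vectors
$A^k\be_u$. Then
\begin{gather*}
Aq_k=\sqrt{\beta_k}\,q_{k-1}+a_kq_k+\sqrt{\beta_{k+1}}\,q_{k+1}
\qquad(0\le k<D,\ \beta_0=0),
\end{gather*}
and $q_k$ is supported within distance $k$ of $u$. The compression of $A$ to the
span of $q_0,\dots,q_r$ has squared norm
\begin{gather*}
\Theta_r=\sum_{k=0}^r\big(a_k^2+2\beta_k\big).
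\end{gather*}
The operator $U=\sum_{\lambda\in S}\varepsilon_\lambda E_\lambda$ commutes with
$A$, is an isometry of $\mathcal W$, and takes $\be_u$ to $\be_v$. So the
vectors $Uq_k$ satisfy the same recurrence, and $Uq_k$ is supported within
distance $k$ of $v$.

Let $0\le r<D$. The balls of radius $r$ about $u$ and of radius $D-r-1$ about
$v$ are disjoint. Therefore
\begin{gather*}
\Theta_r\le2m[r],\qquad \Theta_{D-r-1}\le2m-2m[r],
\end{gather*}
and $q_0,\dots,q_r,Uq_0,\dots,Uq_{D-r-1}$ are $D+1$ orthonormal vectors in
$\mathcal W$. By (i)--(iii), the squared lengths of their images under $A$ add
up to $2m-o(m)$. This sum is $\Theta_r+\Theta_{D-r-1}+\beta_{r+1}+\beta_{D-r}$,
and the last two terms are $o(m)$ by (iii). It follows that
\begin{gather}\label{theta}
\Theta_r+\Theta_{D-r-1}=2m+o(m),\qquad 2m[r]=\Theta_r+o(m).
\end{gather}

It remains to compute $\Theta_r$. Let $h=\lfloor(D-1)/2\rfloor$. For real
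$f=(f_0,\dots,f_h)$ with $f_h=0$ we claim that
\begin{gather}\label{Q}
Q(f):=\sum_{k=1}^h\beta_k(f_{k-1}-f_k)^2-\frac{g^2}2\sum_{k=0}^hf_k^2\ \ge0 .
\end{gather}
Put $K=\sum f_kq_kq_k^T$ and $X=K-UKU$. For $\lambda,\mu\in S$ we have
$E_\lambda XE_\mu=(1-\varepsilon_\lambda\varepsilon_\mu)E_\lambda KE_\mu$, and
all other blocks of $X$ vanish. So a nonzero block has $|\lambda-\mu|\ge g$,
whence
\begin{gather*}
\|AX-XA\|^2\ge g^2\|X\|^2 .
\end{gather*}
The vectors $q_0,\dots,q_h,Uq_0,\dots,Uq_h$ are orthonormal. Hence the left side
equals $4\sum\beta_k(f_{k-1}-f_k)^2$ and the right side equals $2g^2\sum f_k^2$.
This is \eqref{Q}.

Now test \eqref{Q} on the polynomial of degree one $f^*_k=h-k$:
\begin{gather*}
0\le Q(f^*)=\sum_{k=1}^h\beta_k-\frac m2+o(m).
\end{gather*}
On the other hand $\Theta_h\le m$, since the two balls of radius $h$ are
disjoint. Therefore $Q(f^*)=o(m)$ and $\sum_{k\le h}a_k^2=o(m)$.

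For $r\le h$ take $f_k=\max(r-k,0)$, so that $Q(f)\le m/2$. By the
Cauchy--Schwarz inequality for the nonnegative form $Q$, the associated bilinear
form is $o(m)$ at $(f,f^*)$. That is,
\begin{gather*}
\sum_{k=1}^r\beta_k=\frac{g^2}2\sum_{k=0}^r(r-k)(h-k)+o(m)
=\frac{g^2}{2}\Big(\frac{Dr^2}4-\frac{r^3}6\Big)+o(m).
\end{gather*}
With $\alpha=r/D$ this gives $\Theta_r=2m(3\alpha^2-2\alpha^3)+o(m)$ for
$r\le h$. The values of $3\alpha^2-2\alpha^3$ at $\alpha$ and at $1-\alpha$ add
up to $1$, so the first relation in \eqref{theta} extends this formula to
$h<r<D$. The second relation then gives \eqref{shape}.

\medskip\noindent\textbf{An additional comment.}
For distance exactly $D$ and graphs that need not be bipartite, our results give
the constant $1/12$ when $D$ is even. When $D$ is odd they place the minimum
between $(1/12+o(1))D^3$ and $(1/6+o(1))D^3$, and we have not determined its
leading constant. By Section~\ref{sec2}, anything below $1/6$ would require
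graphs that are not bipartite and have earliest transfer time $\pi/\sqrt2$. We
have made no attempt to optimize $\delta$.

\end{document}
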